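# The sensitivity of mismatched error exponents from log u ≤ u − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroumand and Guillén i Fàbregas proved that the worst-case error exponent of a likelihood ratio test, over a divergence ball of radius $r$, is $E-\sqrt{r\theta}+o(\sqrt r)$ with an explicit $\theta$. We give a short, self-contained proof of the full statement. Two applications of $\log u\le u-1$ remove the inner optimization, and Cauchy–Schwarz solves the outer one. We also give short proofs of their companion expansions, and correct the one for the sequential test.

## 1. The theorem

All distributions are on a finite alphabet, and sums run over that alphabet. We write $D$ for relative entropy, and $\mathbb E_P h$ and $\sigma_P(h)$ for the mean and standard deviation of $h$ under $P$.

Let $p_0,p_1$ be the strictly positive distributions used by the test. Put $\ell=\log(p_1/p_0)$, and fix a threshold
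$$-D(p_0\|p_1)\le\gamma\le D(p_1\|p_0).$$
Since $D(Q\|p_0)-D(Q\|p_1)=\mathbb E_Q\ell$, the two error regions of the likelihood ratio test are
$$\mathcal Q_0=\{Q:\mathbb E_Q\ell\ge\gamma\},\qquad \mathcal Q_1=\{Q:\mathbb E_Q\ell\le\gamma\}.$$
Let $q\propto p_0^{1-\lambda}p_1^{\lambda}$ be the tilted distribution with $\mathbb E_q\ell=\gamma$. Such a $\lambda\in[0,1]$ exists by the intermediate value theorem.

Fix $\alpha>0$, and let $d(p,P)$ be either of the following.

* The Rényi divergence $\frac1{\alpha-1}\log\sum p^\alpha P^{1-\alpha}$, read as $D(p\|P)$ when $\alpha=1$.
* An $f$-divergence $D_f=\sum P f(p/P)$, where $f$ is convex and twice differentiable, $f(1)=0$ and $f''(1)=\alpha$. Terms with a zero probability are defined by the usual limits.

Put $B(p,r)=\{P:d(p,P)\le r\}$. As in [1], define
$$I_i(P)=\min_{Q\in\mathcal Q_i}D(Q\|P),\qquad E_i=I_i(p_i),\qquad \underline E_i(r)=\min_{P\in B(p_i,r)}I_i(P).$$
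These are the error exponent when the true distribution is $P$, the matched exponent and the worst-case exponent.

**Theorem** ([1, Theorem 3]). *For $i\in\{0,1\}$, as $r\to0$,*
$$\underline E_i(r)=E_i-\sqrt{\frac{2r}{\alpha}\operatorname{Var}_{p_i}\!\Big(\frac q{p_i}\Big)}+o(\sqrt r).$$

This is the central result of [1]. The proofs there for Hoeffding's test and for the sequential test both refer back to its proof.

## 2. Previous proofs and what is new

Boroumand and Guillén i Fàbregas proved the theorem for relative entropy balls in [2], and in the form above in [1, Appendix C]. Theirs is the only earlier proof I know. It has four stages:

1. Find the inner minimizer from the Karush–Kuhn–Tucker (KKT) conditions.
2. Differentiate $I_i$ using the maximum theorem and the envelope theorem.
3. Replace the ball by an ellipsoid, using cited expansions of $d$ and moving an error term from the constraint into the objective.
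4. Solve a second KKT system with two multipliers.

Later work on channel coding [3] also proceeds by quadratic approximation and convex optimization.

For a *linear* objective, the square-root expansion over a small divergence ball (Lemma 2 below) is well known. See Lam [4], Gotoh, Kim and Lim [5, §4.1], and Kuhn, Shafiee and Wiesemann [6, Theorem 8.4]. Citing such a result would replace stages 3 and 4, but would leave stages 1 and 2.

**What is new is the proof.** Lemma 1 replaces stages 1 and 2 by an explicit two-sided inequality. We never find the minimizer for a perturbed $P$, and never need to know beforehand that $I_i$ is continuous or differentiable. Convexity of the ball and Cauchy–Schwarz replace stages 3 and 4. No Lagrange multiplier, duality theorem or envelope theorem is used, and no result is quoted from the references.

The ingredients are classical. The lower bound in Lemma 1 is Chernoff's bound [7], in variational form, with the tilt frozen at its matched value. Freezing an optimizer to get a one-sided bound is a standard device, used for rates in [3]. Comparing a small divergence ball with a $\chi^2$ ball is also standard [1, 3, 6].

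## 3. The proof

Fix $i$, drop it from the notation, and set
$$w=\frac qp,\qquad \rho=\sqrt{\frac{2r}\alpha},\qquad \|P-p\|^2=\sum\frac{(P-p)^2}{p}.$$
Note that $\mathbb E_pw=1$.

**Lemma 1.** *For every strictly positive distribution $P$,*
$$0\le I(P)-D(q\|p)+(\mathbb E_Pw-1)\le\sum w\,\frac{(P-p)^2}{P}.$$
*In particular, taking $P=p$ gives $E=D(q\|p)$.*

*Proof.* Up to an additive constant, $\log w$ equals $\lambda\ell$ if $i=0$, and $-(1-\lambda)\ell$ if $i=1$. In either case, every $Q\in\mathcal Q$ satisfies $\mathbb E_Q\log w\ge\mathbb E_q\log w=D(q\|p)$. Hence, by $\log u\le u-1$,
$$D(q\|p)-D(Q\|P)\le\sum_{Q>0}Q\log\frac{wP}{Q}\le\mathbb E_Pw-1.$$
This is the lower bound. Since $q\in\mathcal Q$, the same inequality gives
$$I(P)-D(q\|p)\le\sum q\log\frac pP\le\sum\frac{qp}{P}-1=1-\mathbb E_Pw+\sum w\,\frac{(P-p)^2}{P}.$$
To check the last equality, expand the square. ∎

**Lemma 2.** *As $r\to0$, we have $\|P-p\|=O(\sqrt r)$ uniformly on $B(p,r)$. Moreover,*
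$$\max_{P\in B(p,r)}(\mathbb E_Ph-\mathbb E_ph)=(1+o(1))\,\rho\,\sigma_p(h),$$
*where the $o(1)$ is uniform over all real functions $h$.*

*Proof.* We need two facts: the ball is convex, and
$$d(p,P)=\big(\tfrac\alpha2+o(1)\big)\|P-p\|^2\qquad\text{as }P\to p.\tag{1}$$

For an $f$-divergence, the first holds because $y\mapsto yf(c/y)$ has second derivative $c^2y^{-3}f''(c/y)\ge0$. The second follows by summing the Taylor expansions
$$Pf(p/P)=f'(1)(p-P)+\big(\tfrac\alpha2+o(1)\big)\frac{(p-P)^2}{p}.$$
Relative entropy is the case $f(t)=t\log t$. Any other Rényi divergence equals $\frac1{\alpha-1}\log(1+(\alpha-1)D_f)$, where $f(t)=\frac{t^\alpha-1}{\alpha-1}$ is convex with $f''(1)=\alpha$. This is an increasing function of $D_f$, asymptotic to $D_f$ at zero, so both facts carry over.

Fix $\varepsilon\in(0,1)$ and let $r>0$ be small. By (1), the ball contains every distribution with $\|P-p\|=(1-\varepsilon)\rho$, and none with $\|P-p\|=(1+\varepsilon)\rho$. Being convex and containing $p$, it contains none farther away either. This proves the first claim.

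The second claim is trivial for constant $h$. Otherwise, normalize so that $\mathbb E_ph=0$ and $\sigma_p(h)=1$. On the ball, Cauchy–Schwarz gives
$$\mathbb E_Ph=\sum(P-p)h\le\|P-p\|\le(1+\varepsilon)\rho.$$
Conversely, take $P=p\,(1+(1-\varepsilon)\rho h)$. This is a distribution for small $r$, because $h^2\le1/\min p$. It has $\mathbb E_Ph=\|P-p\|=(1-\varepsilon)\rho$, and so lies in the ball. ∎

**Proof of the theorem.** By the first claim of Lemma 2, for small $r$ every $P\in B(p,r)$ satisfies $P\ge p/2$, and the right side of Lemma 1 is $O(r)$. Thus, uniformly on the ball,
$$I(P)=E-(\mathbb E_Pw-\mathbb E_pw)+O(r).$$
Minimizing over $P$, with $h=w$ in Lemma 2, gives $\underline E(r)=E-\rho\,\sigma_p(w)+o(\sqrt r)$. ∎

This covers both hypotheses, every Rényi order $\alpha>0$, every admissible $f$, and the whole closed interval of thresholds.

**Remark.** The proof gives slightly more than the theorem.

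* Since $0\le w\le1/\min p_i$, the remainder is uniform in $\gamma$ and in the other test distribution $p_{1-i}$.
* For Rényi divergences, and whenever $f'''(1)$ exists, the $o(1)$ in (1) is $O(\|P-p\|)$. We may then take $\varepsilon=C\sqrt r$ for a large constant $C$, and the remainder in the theorem improves to $O(r)$.

## 4. The companion expansions

Nothing in this section is needed for the theorem.

### 4.1 Hoeffding's test

Let $p=p_0$ and $\mathcal Q=\{Q:D(Q\|p)\ge\gamma\}$, assumed nonempty. Put $S=\{Q:D(Q\|p)=\gamma\}$. Theorem 5 of [1] states that
$$\min_{P\in B(p,r)}\min_{Q\in\mathcal Q}D(Q\|P)=\gamma-\rho\max_{Q\in S}\sigma_p(Q/p)+o(\sqrt r).$$

*Proof.* The case $\gamma=0$ is trivial. For $\gamma>0$ and small $r$, every $P$ in the ball has $D(P\|p)<\gamma$. The segment from $P$ to any $Q\in\mathcal Q$ therefore meets $S$. By convexity, $D(\cdot\|P)$ is no larger there than at $Q$, so we may restrict $Q$ to $S$. Uniformly for such $P$ and $Q$,
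$$D(Q\|P)=\gamma-\sum Q\log\frac Pp=\gamma-\Big(\mathbb E_P\frac Qp-1\Big)+O(r).$$
Apply Lemma 2 with $h=Q/p$. ∎

### 4.2 The sequential test: a correction

Let $p_0\ne p_1$, $a=D(p_0\|p_1)$, $b=D(p_1\|p_0)$ and $S_k=\sum_{j\le k}\ell(X_j)$. The test stops at the first time $\tau$ with $S_\tau\le-na$ (decide 0) or $S_\tau\ge nb$ (decide 1). Let $\epsilon_j$ be its error probability under the true distribution $P_j$. With the normalization of [1], the type-I exponent is
$$J=\lim_{n\to\infty}\frac{-\log\epsilon_0}{\max(\mathbb E_{P_0}\tau,\mathbb E_{P_1}\tau)}.$$

**Proposition 3.** *Let $\rho_j=\sqrt{2r_j/\alpha}$. As $r_0,r_1\to0$, the minimum of $J$ over $P_0\in B(p_0,r_0)$ and $P_1\in B(p_1,r_1)$ is*
$$b-\max\Big\{\rho_0\,\sigma_{p_0}\big(e^\ell+\tfrac ba\ell\big),\ \ \rho_0\,\sigma_{p_0}(e^\ell)+\rho_1\,\sigma_{p_1}(\ell)\Big\}+o(\rho_0+\rho_1).$$
*The type-II statement follows by exchanging the hypotheses.*

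*Proof.* Write $\Delta_jh=\mathbb E_{P_j}h-\mathbb E_{p_j}h$. The function $s\mapsto\mathbb E_{p_0}e^{s\ell}$ has value 1 and derivative $b>0$ at $s=1$. By the implicit function theorem, the equation $\mathbb E_{P_0}e^{s\ell}=1$ has a root
$$s=1-\Delta_0(e^\ell)/b+O(r_0).$$
For small radii the drift of $S_k$ is nonzero under both hypotheses, so $\tau$ has finite mean. Under $P_0$, the martingale $e^{sS_k}$ is bounded up to time $\tau$. With $c=\max|\ell|$, optional stopping gives
$$\epsilon_0e^{snb}\le1\le\epsilon_0e^{s(nb+c)}+e^{-sna}.$$
This is Wald's argument [8], and it shows that $-\log\epsilon_0=snb+O(1)$. Symmetrically, $\epsilon_1\to0$.

Wald's identity $\mathbb ES_\tau=\mathbb E\tau\cdot\mathbb E\ell$ now gives $\mathbb E_{P_0}\tau\sim na/(a-\Delta_0\ell)$ and $\mathbb E_{P_1}\tau\sim nb/(b+\Delta_1\ell)$. Hence
$$\begin{aligned}J&=sb\,\min\{1-\Delta_0\ell/a,\ 1+\Delta_1\ell/b\}\\&=b-\max\big\{\Delta_0(e^\ell+\tfrac ba\ell),\ \Delta_0(e^\ell)-\Delta_1\ell\big\}+O(r_0+r_1).\end{aligned}$$
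Apply Lemma 2 to each entry of the maximum. ∎

This disagrees with Theorem 8 of the arXiv version of [1]. For $r_1=0$, that theorem predicts a type-I loss of $o(\sqrt{r_0})$, whereas the loss has exact order $\sqrt{r_0}$. The formula for $\epsilon_0$ on which it rests, [1, Theorem 6], also cannot hold in general. Its exponent depends on $P_1$, although $\epsilon_0$ is a probability computed under $P_0$ alone.

### 4.3 Adversarial tampering

**Proposition 4.** *Let $p$ be strictly positive, and let $\mathcal Q$ be a nonempty closed set of distributions. Let $E$ be the minimum of $F=D(\cdot\|p)$ on $\mathcal Q$, and $S$ the set of minimizers. Then*
$$A(r):=\inf\{F(Q):d(Q,R)\le r\text{ for some }R\in\mathcal Q\}=E-\rho\max_{q\in S}\sigma_q\Big(\log\frac qp\Big)+o(\sqrt r).$$

*Proof.* By the identity in the proof of Lemma 2, a Rényi constraint is an $f$-divergence constraint with a radius $r'\sim r$. So let $d=D_f$. Subtracting a multiple of $t-1$ from $f$, we may assume $f'(1)=0$. For $q\in S$, put $g=\log(q/p)-E$ on the support of $q$, and $\sigma=\sigma_q(g)$.

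*Upper bound.* Take $R=q$, a maximizer of $\sigma$. If $\sigma=0$, take $Q=q$. Otherwise take $Q=q(1-tg/\sigma)$ with $t=(1-\varepsilon)\rho$. For small $r$, we have $d(Q,R)=(\frac\alpha2+o(1))t^2\le r$ and $F(Q)=E-t\sigma+O(t^2)$.

*Lower bound.* The ratio $f(t)/(\sqrt t-1)^2$ tends to $2\alpha$ as $t\to1$. It is also bounded below by a positive constant, since convexity makes $f(t)/|t-1|$ bounded below by a positive constant away from 1. Thus every feasible pair has $\sqrt R-\sqrt Q=O(\sqrt r)$ in each coordinate.

Along any sequence $r\to0$, choose feasible pairs with $F(Q)\le A(r)+r\le E+r$. On a subsequence, $Q$ and $R$ converge to a common limit $q\in S$, and then
$$\sum_{q>0}(\sqrt R-\sqrt Q)^2\le(1+o(1))\frac r{2\alpha}.$$
The function $\psi_x(u)=u^2\big(\log\frac{u^2}{p(x)}-1-E\big)$ is continuously differentiable on $[0,1]$, with $\psi_x'(0)=0$. The mean value theorem and Cauchy–Schwarz give
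$$\begin{aligned}F(R)-F(Q)&=\sum_x\big[\psi_x(\sqrt{R(x)})-\psi_x(\sqrt{Q(x)})\big]\\&=2\sum_{q>0}\sqrt q\,g\,(\sqrt R-\sqrt Q)+o(\sqrt r)\le\rho\sigma+o(\sqrt r).\end{aligned}$$
Since $F(R)\ge E$, the lower bound follows. ∎

For the two likelihood ratio regions and for Hoeffding's acceptance region, $\mathcal Q$ is convex, so $S$ is a single point by strict convexity of $F$. For Hoeffding's rejection region, $S=\{Q:D(Q\|p)=\gamma\}$. These cases are Theorems 9 and 10 of [1]. We do not treat the one-sided bound in [1] for sequential tests with tampered samples.
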